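\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\bp}{\mathbf p}
\newcommand{\bz}{\mathbf z}
\newcommand{\bt}{\mathbf t}
\newcommand{\bx}{\mathbf x}
\newcommand{\bv}{\mathbf v}
\newcommand{\bn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\fm}{\mathfrak m}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

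\begin{document}

\title[Curvature in Random Incompressible Flows]{Curvature of Material Lines and Surfaces in Random Incompressible Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the curvature of a curve or surface carried by a Markovian incompressible flow on the torus. The flows covered include the two-dimensional stochastic Navier--Stokes equations, Galerkin truncations in three dimensions, and smooth Kraichnan models, with no isotropy required. For a material line, we prove that the distribution of curvature with respect to arc length converges to a law with tail asymptotic to $cR^{-q}$. The index $q$ solves the equation for finite-time Lyapunov exponents predicted by Bentkamp, Drivas, Lalescu and Wilczek. We then show that incompressibility nearly determines it: $q=4/3$ for every planar flow in the class, and $3/2<q<9/5$ for every three-dimensional one. For material surfaces in three dimensions, all area-weighted curvature moments of order at least $6/5$ grow exponentially.
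\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Discussion}
We are concerned with the shape of the set
\begin{equation}\label{eq:sigma}
\Sigma_n:=\varphi_n(\Sigma),
\end{equation}
where $\Sigma$ is a curve or surface and $\varphi_n$ is the time-$n$ map of a random incompressible flow. Stretching flattens $\Sigma_n$ almost everywhere, while folding creates short pieces of very large curvature. In simulations the two effects balance, and the distribution of curvature settles to a law with a power tail. The problem is to prove this and to find the power. Two ways of sampling a point of $\Sigma_n$ are in use:
\begin{itemize}
\item by the initial length or area, which amounts to following tagged particles;
\item by the current length or area, which describes $\Sigma_n$ as a geometric object.
\end{itemize}

There are two main results. Theorem \ref{thm:main} identifies an index $q\ge0$ as a zero of a moment Lyapunov function. If $q>0$, the curvature distribution converges and its limit has tail asymptotic to $cR^{-q}$, with $0<c<\infty$. In all cases, moments of order larger than $q$ grow at an explicit exponential rate. Theorem \ref{thm:univ} shows that $q>0$ for every curve, and gives the following values and bounds, which do not depend on the flow.

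\begin{center}
\medskip
\begin{tabular}{lcc}
\hline
 & tagged particles & current length or area\\
\hline
curves, $d=2$ & $q=2/3$ & $q=4/3$\\
curves, $d=3$ & $3/4<q<6/5$ & $3/2<q<9/5$\\
surfaces, $d=3$ & $q<3/5$ & $q<6/5$\\
\hline
\end{tabular}
\medskip
\end{center}

Thus, in dimensions two and three, the mean curvature of a material line per unit length converges, while its mean square grows exponentially. By Theorem \ref{thm:ex}, the planar statements hold for the stochastic Navier--Stokes equations at every viscosity.

The proof reads the history of a sampled point backwards in time. Seen this way, each component of the curvature is a perpetuity: a sum of past bendings, discounted by the stretching that followed them. Exchanging initial and final directions also yields a permutation symmetry of the moment Lyapunov function. Symmetry and convexity make that function monotone under majorization, and this produces the table.

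\subsection*{Existing literature and connections}
Pope \cite{Pope} derived the equations for the curvature of surfaces in turbulence. The simulations of Pope, Yeung and Girimaji \cite{PYG} indicated a stationary area-weighted law with $q\approx1$, and hence with infinite mean square. Power tails for line elements were studied in model flows by Drummond and M\"unch \cite{DM} and Ishihara and Kaneda \cite{IK}. For the isotropic Kraichnan model, Schekochihin, Cowley, Maron and Malyshkin \cite{SCMM} solved a closed Fokker--Planck equation for tagged particles, finding $q=2/3$ in two dimensions, in agreement with \cite{IK}, and $q=6/7$ in three. The geometry of individual folds is described in \cite{Thi,Leo}.

The closest work is that of Bentkamp, Drivas, Lalescu and Wilczek \cite{BDLW}. From a heuristic count of folds, they predicted that in a general chaotic flow the arc-length density of curvature decays like $\kappa^{-2-\alpha}$, where $\alpha$ is fixed by
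\begin{equation}\label{eq:bdlw}
\E\big[e^{\alpha(\varrho_1-2\varrho_2)t}\big]\approx\E\big[e^{\varrho_1t}\big],\qquad t\to\infty,
\end{equation}
and $\varrho_i$ are the finite-time Lyapunov exponents. They confirmed \eqref{eq:bdlw} for the isotropic Kraichnan model, where $q=1+\alpha=11/7$, measured $q\approx1.62$ in turbulence, and proposed the extension to surfaces. We prove their prediction for the tail of the distribution function. The $\varrho_i$ are here the Gram--Schmidt exponents, which are also the ones used in their computations.

On the mathematical side, Cranston and Le Jan \cite{CL98} showed that the curvatures of a surface at a tagged particle form a recurrent diffusion under an isotropic Brownian flow. Limiting curvatures and jets for more general systems are studied in \cite{CL99,Lem}, and the convergence statement for tagged particles below is in the same spirit. We know of no earlier proof of a tail law outside the isotropic Brownian setting, and of no earlier statement of the three-dimensional bounds in the table.

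Several of our tools are classical. Power tails of perpetuities go back to Kesten \cite{Kes} and Goldie \cite{Gol}; see \cite{Roi} for Markovian coefficients. We use Mellin transforms and Landau's theorem, as in \cite{BDGHU}. The passage between a perpetuity and a recursion running in the opposite time direction is standard for independent coefficients \cite{Ver}, and was carried out for ergodic diffusion factors by Kardaras and Robertson \cite{KR}. The permutation symmetry is Harish-Chandra's functional equation for spherical functions \cite[Ch.~IV]{Hel}; for isotropic flows it appears in \cite{IKSZ,SIKZ}. Twisted transition operators for stochastic fluids, and the Lyapunov functions that control them, come from Bedrossian, Blumenthal and Punshon-Smith \cite{BBP1,BBP2}. Our Navier--Stokes example relies on their strong Feller theorem.

\subsection*{Structure}
Section \ref{sec:setup} describes the flows and the curvature distributions, Section \ref{sec:main} states the results, and Section \ref{sec:ex} lists models to which they apply. Section \ref{sec:concl} records what is left open. The proofs follow. Section \ref{sec:spec} constructs the moment Lyapunov function, Section \ref{sec:dyn} derives the recursion for the curvature, Sections \ref{sec:pfmain} and \ref{sec:pfuniv} prove the two main theorems, and Section \ref{sec:pfex} treats the examples. Two technical lemmas are deferred to the appendix.

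\section{Problem Setup}\label{sec:setup}

\subsection{The flow}
Let $d\ge2$, let $\T^d=\R^d/(2\pi\mathbb Z)^d$, and let $U$ be a separable metric space. We are given a time-homogeneous Markov chain $(u_n,f_n)$. Here $u_n\in U$ is the state of the fluid, and $f_n$ is a $C^2$ diffeomorphism of $\T^d$ with $\det Df_n=1$. The conditional law of $(u_{n+1},f_{n+1})$ given the past depends only on $u_n$. We write $\Pb_u$ when $u_0=u$, and set $\varphi_n:=f_n\circ\dots\circ f_1$. A flow in continuous time is observed at integer times.

For $A\in SL_d(\R)$ and $O\in SO(d)$, Gram--Schmidt orthogonalization gives
\begin{equation}\label{eq:qr}
AO=(A\cdot O)\,R,
\end{equation}
where $A\cdot O\in SO(d)$ and $R$ is upper triangular with positive diagonal $r(A,O)=(r_1,\dots,r_d)$. We have $r_1\cdots r_d=1$, $\|A\|^{1-d}\le r_i\le\|A\|$ and, coordinatewise, $r(A'A,O)=r(A',A\cdot O)\,r(A,O)$. For $\bz\in\mathbb C^d$ put $r^{\bz}:=\prod_ir_i^{z_i}$. The \emph{frame process}
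\[
Y_n:=\big(u_n,\ \varphi_n(x),\ D\varphi_n(x)\cdot O\big)
\]
is a Markov chain on $S:=U\times\T^d\times SO(d)$, started at $y=(u,x,O)$.

The $2$-jet $j_xf:=(f(x),Df(x),D^2f(x))$ of a volume-preserving map belongs to the connected manifold $\J$ of triples $(x',A,B)$ such that $x'\in\T^d$, $A\in SL_d(\R)$, and $B$ is a symmetric bilinear map into $\R^d$ with $\operatorname{tr}(A^{-1}B(\xi,\cdot))=0$ for all $\xi$. Put $N(f):=1+\|Df\|_\infty+\|D^2f\|_\infty$. We impose three conditions.
\begin{enumerate}
\item[(A1)] For every $p\ge1$ there are a function $V:U\to[1,\infty)$ with compact sublevel sets and constants $\eps\in(0,1)$ and $C$ such that $\E_u[N(f_1)^pV(u_1)]\le CV(u)^{1-\eps}$ for all $u$.
\item[(A2)] The law of $(u_1,j_xf_1)$ under $\Pb_u$ is weakly continuous in $(u,x)$. The frame process is strong Feller: $y\mapsto\E_y[g(Y_1)]$ is continuous for each bounded Borel $g$.
\item[(A3)] For every $(u,x)$, the law of $(u_1,j_xf_1)$ under $\Pb_u$ has full support in $U\times\J$.
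\end{enumerate}

\begin{ass}\label{ass}
Conditions (A1)--(A3) are in force, except in the sections on examples, where they are verified.
\end{ass}

\subsection{Curvature distributions}
Fix $u\in U$, an integer $1\le k\le d-1$, and a compact embedded $k$-dimensional $C^2$ submanifold $\Sigma\subset\T^d$, possibly with boundary. Let $\II_n$ be the second fundamental form of $\Sigma_n$. For $x\in\Sigma$ and a unit vector $\bv$ tangent to $\Sigma_n$ at $\varphi_n(x)$, define
\[
\kappa_n(x,\bv):=|\II_n(\bv,\bv)|.
\]
This is the usual curvature if $k=1$, and the absolute normal curvature in the direction $\bv$ if $k=d-1$. Let $J_n(x)$ be the factor by which $\varphi_n$ expands the $k$-volume of $\Sigma$ at $x$. For $\beta\ge0$, define a probability $\mu_n$ on $[0,\infty)$ by
\begin{equation}\label{eq:mun}
\int F\ud\mu_n:=\frac{\E_u\int_\Sigma J_n(x)^\beta\int F(\kappa_n(x,\bv))\ud\bv\ud x}{\E_u\int_\Sigma J_n(x)^\beta\ud x},
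\end{equation}
where $\mathrm d\bv$ is the uniform probability on unit tangent vectors. Tagged particles correspond to $\beta=0$, and current length or area to $\beta=1$. For $k=\beta=1$, \eqref{eq:mun} is the distribution in \cite[eq.~(3)]{BDLW}.

\section{Main Results}\label{sec:main}

\subsection{The limit law and its tail}
Write $e_1,\dots,e_d$ for the standard basis, $\one_k:=e_1+\dots+e_k$, $\one:=\one_d$, and $\rho:=(0,-1,\dots,1-d)$.

\begin{prop}\label{prop:Lambda}
For every $\bp\in\R^d$ the limit
\[
\Lambda(\bp):=\lim_{n\to\infty}\frac1n\log\E_u\big[r(D\varphi_n(x),O)^{\bp}\big]
\]
exists and does not depend on $(u,x,O)$. The function $\Lambda$ is real analytic, invariant under translations along $\one$, and strictly convex on $\R^d/\R\one$. The function $\bx\mapsto\Lambda(\bx-\rho)$ is invariant under permutations of coordinates.
\end{prop}

The growth of curvature is governed by
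\begin{equation}\label{eq:gamma}
\gamma(s):=\Lambda\big(\beta\one_k+s(e_{k+1}-2e_k)\big)-\Lambda(\beta\one_k).
\end{equation}
By symmetry and convexity, $\Lambda$ has a minimum at $-\rho$. Being strictly convex, it is then coercive on $\R^d/\R\one$. Hence $\gamma$ is strictly convex, $\gamma(0)=0$, and $\gamma(s)\to\infty$ as $s\to\infty$. Let $q$ be the largest zero of $\gamma$. Then $q>0$ if and only if $\gamma'(0)<0$, and $q=0$ otherwise.

\begin{thm}\label{thm:main}
Let Assumption \ref{ass} hold.
\begin{enumerate}[i)]
\item If $q>0$, then $\mu_n$ converges weakly to a probability $\mu$ that does not depend on $u$ or $\Sigma$. All moments of order $s\in(0,q)$ converge as well, and
\begin{equation}\label{eq:tail}
\lim_{R\to\infty}R^q\,\mu\big((R,\infty)\big)\quad\text{exists and lies in }(0,\infty).
\end{equation}
\item For every $s>q$ there is a constant $C$ such that, for all large $n$,
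\[
C^{-1}e^{n\gamma(s)}\le\int\kappa^s\,\mu_n(\mathrm d\kappa)\le Ce^{n\gamma(s)}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
For $k=\beta=1$, the equation $\gamma(q)=0$ reads $\Lambda(1-2q,q,0,\dots,0)=\Lambda(e_1)$. By the symmetry in the first two coordinates, it is equivalent to
\[
\Lambda(\alpha,-2\alpha,0,\dots,0)=\Lambda(e_1),\qquad\alpha=q-1.
\]
This is \eqref{eq:bdlw}, with $e^{\varrho_it}=r_i$.
\end{rem}

\subsection{Universal values and bounds}

\begin{thm}\label{thm:univ}
Let Assumption \ref{ass} hold.
\begin{enumerate}[i)]
\item If $k=1$, then $q$ lies between the positive numbers
\[
\frac{d(1+\beta)}{d+1}\qquad\text{and}\qquad\frac{d(d-1+\beta)}{2d-1},
\]
and strictly so unless they coincide. In particular, $q=2(1+\beta)/3$ when $d=2$.
\item If $k=d-1$ and $d\ge3$, then $q<d(1+\beta)/(2d-1)$.
\end{enumerate}
\end{thm}

\begin{rem}
By homogeneity and compactness, $\int|\II(\bv,\bv)|^s\ud\bv$ is comparable to $\|\II\|^s$. Theorems \ref{thm:main} and \ref{thm:univ} therefore show that, in three dimensions, the area-weighted mean of the sum of the squared principal curvatures always grows exponentially. This is the divergence inferred numerically in \cite{PYG}.
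\end{rem}

\begin{rem}
For isotropic Brownian flows on $\R^3$, $\Lambda(\bp)$ is an affine function of the squared distance from $\bp+\rho$ to $\R\one$. Inserting such a function in \eqref{eq:gamma} gives $q=6/7$ and $q=11/7$ for curves with $\beta=0$ and $\beta=1$, and $q=1$ for surfaces with $\beta=1$. These match the values from \cite{SCMM,BDLW,PYG} quoted in the introduction.
\end{rem}

\section{Examples}\label{sec:ex}

Call a linear space of smooth divergence-free vector fields \emph{rich} if, at each point of $\T^d$, its elements realize the $2$-jet of every smooth divergence-free field. Let $\mathcal E_K$ be the space of mean-zero divergence-free trigonometric polynomials with frequencies in $[-K,K]^d$. It is rich for all $K\ge K_0(d)$, by Lemma \ref{lem:control}.

\begin{thm}\label{thm:ex}
Conditions (A1)--(A3) hold for the Lagrangian flow of each of the following models, for any viscosity $\nu>0$.
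\begin{enumerate}[a)]
\item The Navier--Stokes equations on $\T^2$,
\[
\mathrm du_t=\big(\nu\Delta u_t-\Pi(u_t\cdot\nabla u_t)\big)\ud t+Q\ud W_t .
\]
Here $\Pi$ is the Leray projection, $W$ is a cylindrical Wiener process on mean-zero divergence-free fields, and $Q$ is diagonal in the real Fourier basis, with eigenvalue comparable to $|l|^{-\alpha_0}$ at each frequency $l\ne0$, for some $\alpha_0>5$. The initial field lies in $H^\sigma$, with $\max(4,\alpha_0-2)<\sigma<\alpha_0-1$.
\item The Galerkin truncation of the same equations to $\mathcal E_K$, for $d\in\{2,3\}$ and $K\ge K_0(d)$, with $Q$ invertible on $\mathcal E_K$.
\item The Kraichnan flow $\mathrm dx_t=\sum_{j=1}^m\mathsf e_j(x_t)\circ\mathrm dW^j_t$ on $\T^d$, $d\geq2$, where the smooth divergence-free fields $\mathsf e_j$ span a rich space.
\end{enumerate}
\end{thm}

\section{Conclusion}\label{sec:concl}

Under Assumption \ref{ass}, the tail index of the curvature of a material line is universal in the plane and confined to a short interval in space. Several questions are not answered here. As in \cite{BDLW}, the law \eqref{eq:mun} is an ensemble average; we do not treat a single realization. We obtain asymptotics for the distribution function, not for a density. For surfaces with $q=0$ we prove only that all positive moments grow exponentially. We do not know whether the endpoints in Theorem \ref{thm:univ} can be approached. Finally, our three-dimensional examples have finitely many modes. To include the hyperviscous equations of \cite{BBP1}, one would need their strong Feller theorem for full frames rather than for single directions.

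\section{Proof of Proposition \ref{prop:Lambda}}\label{sec:spec}

Under $\Pb_y$, with $y=(u,x,O)$, write $A=Df_1(x)$, $B=D^2f_1(x)$ and $r=r(A,O)$. Let $P(y,\cdot)$ be the law of $Y_1$; by (A3) it has full support in $S$. Define
\[
P_{\bz}g(y):=\E_y\big[r^{\bz}g(Y_1)\big].
\]
Each argument below uses exponents whose real parts lie in a bounded set. We take $p$ in (A1) large enough for that set, and regard $V$ as a function on $S$. Let $\B$ be the space of complex Borel functions with $\|g\|:=\sup|g|/V<\infty$. By (A1), $P_{\bz}$ is bounded on $\B$, depends analytically on $\bz$, and satisfies
\begin{equation}\label{eq:gain}
|P_{\bz}g|\le C\|g\|V^{1-\eps}.
\end{equation}

Lemma \ref{lem:cont} gives three continuity properties. If $g$ is bounded, then $P_{\bz}g$ is continuous on each compact set $S_R:=\{V\le R\}$, since (A1) provides uniform integrability there. If in addition $\bz$ is purely imaginary, then $P_{\bz}g$ is continuous on $S$. If $g\ge0$ and $\bp$ is real, then $P_{\bp}g$ is lower semicontinuous on $S$.

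\begin{lem}\label{lem:KR}
The operator $P_{\bz}^2$ is compact. For real $\bp$, the spectral radius $\lambda=\lambda(\bp)$ of $P_{\bp}$ is positive. There are a function $h>0$ in $\B$ and a probability $\ell$ on $S$ with $\ell(V)<\infty$ such that
\[
P_{\bp}h=\lambda h,\qquad\ell P_{\bp}=\lambda\ell,\qquad\ell(h)=1.
\]
The measure $\ell$ has full support, and $P(y,\cdot)\ll\ell$ for every $y$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:dini}
G_j\downarrow0\ \text{ pointwise},\quad G_j\le CV^{1-\eps}\qquad\Longrightarrow\qquad\|P_{\bp}G_j\|\to0.
\end{equation}
Given $\delta>0$, there is $L$ with $G_j\le G_j\wedge L+\delta V$ for all $j$. By Dini's theorem, $P_{\bp}(G_j\wedge L)\to0$ uniformly on each $S_R$. Outside $S_R$ it is at most $CLR^{-\eps}V$, by \eqref{eq:gain}. This proves \eqref{eq:dini}.

Let $(y_i)$ be dense in $S$ and put $m:=\sum_i2^{-i}P(y_i,\cdot)$. The strong Feller property gives $P(y,\cdot)\ll m$ for all $y$. Suppose that $\|g_j\|\le1$. Along a subsequence, $g_j/V$ converges weak-$*$ in $L^\infty(m)$, so $P_{\bz}g_j$ converges pointwise to some $G\in\B$. Apply \eqref{eq:dini} to $G_j:=\sup_{i\ge j}|P_{\bz}g_i-G|$, with $\bp=\Re\bz$. It follows that $P_{\bz}^2g_j\to P_{\bz}G$ in $\B$, which is the claimed compactness.

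If $g\ge0$ and $P_{\bp}g\not\equiv0$, then $\{P_{\bp}g>0\}$ is open and nonempty. Since each $P(y,\cdot)$ has full support, we obtain
\begin{equation}\label{eq:irr}
g\ge0,\quad P_{\bp}g\not\equiv0\qquad\Longrightarrow\qquad P_{\bp}^2g>0\ \text{ everywhere}.
\end{equation}
For large $R$, \eqref{eq:irr} and lower semicontinuity give $P_{\bp}^21_{S_R}\ge c1_{S_R}$ with $c>0$. Hence $\lambda>0$.

The Krein--Rutman theorem now provides a nonzero eigenfunction $h\ge0$ and a nonzero positive eigenfunctional $\ell$ for the eigenvalue $\lambda$. By \eqref{eq:irr}, $h>0$. If $g_j\downarrow0$ in $\B$ pointwise, then $\ell(g_j)=\lambda^{-2}\ell(P_{\bp}^2g_j)\to0$, by \eqref{eq:gain} and \eqref{eq:dini}. Thus $\ell$ is a measure, and we may normalize $\ell$ and $h$ as stated. The identity $\ell P_{\bp}=\lambda\ell$ shows that $\ell$ has full support. It also shows that if $\ell(E)=0$, then the continuous function $P(\cdot,E)$ vanishes $\ell$-a.e., and so everywhere.
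\end{proof}

\begin{lem}\label{lem:rigid}
Let $\bt\in\R^d$, $|c|=1$, and let $\omega$ be a Borel function on $S$ with $|\omega|=1$. Suppose that $r^{i\bt}\omega(Y_1)=c\,\omega(y)$ holds $\Pb_y$-a.s.\ for $\ell$-a.e.\ $y$. Then $\bt\in\R\one$, $c=1$, and $\omega$ is $\ell$-a.e.\ constant.
\end{lem}

\begin{proof}
The function $\tilde\omega:=c^{-1}P_{i\bt}\omega$ is continuous and equals $\omega$ a.e. Hence $|\tilde\omega|=1$ everywhere, and $\tilde\omega$ satisfies the assumed identity at some $y=(u,x,O)$. By (A3) and continuity,
\[
r(A,O)^{i\bt}\,\tilde\omega(u',x',A\cdot O)=c\,\tilde\omega(y)\qquad\text{for all }(u',x',A).
\]
Take $(u',x')=(u,x)$ and $A=O\operatorname{diag}(e^{s_1},\dots,e^{s_d})O^{\mathsf T}$ with $\sum s_j=0$. Then $e^{i\langle\bt,s\rangle}=c$ for all such $s$, so $c=1$ and $\bt\in\R\one$. The displayed identity now says that $\tilde\omega$ is constant.
\end{proof}

\begin{lem}\label{lem:gap}
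For real $\bp$, the eigenvalue $\lambda(\bp)$ is algebraically simple, and $\lambda^{-n}P_{\bp}^n\to h\otimes\ell$ in operator norm. If $\bt\in\R^d\setminus\R\one$, then the spectral radius of $P_{\bp+i\bt}$ is smaller than $\lambda(\bp)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:KR}, the nonzero spectrum of $P_{\bp+i\bt}$ consists of isolated eigenvalues of finite multiplicity. Let $P_{\bp+i\bt}g=\zeta g$, with $g\ne0$ and $|\zeta|\ge\lambda$. Since $P(y,\cdot)\ll\ell$, we have $\ell(|g|)>0$. Integrating $|\zeta||g|\le P_{\bp}|g|$ against $\ell$ shows that $|\zeta|=\lambda$ and that equality holds a.e. By \eqref{eq:irr}, $|g|>0$ a.e.

Equality in the triangle inequality means that $\omega=g/|g|$ satisfies the hypothesis of Lemma \ref{lem:rigid}, with $c=\zeta/\lambda$. Hence $\bt\in\R\one$, $\zeta=\lambda$, and $g$ has a.e.\ constant argument. In particular $\ell(g)\ne0$ for every such $g$, so the eigenspace is one-dimensional. There is no Jordan block, because $(P_{\bp}-\lambda)g=h$ would give $\ell(h)=0$.
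\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Lambda}]
We have $\E_u[r(D\varphi_n(x),O)^{\bp}]=P_{\bp}^n1(y)\sim\lambda(\bp)^nh(y)$. So $\Lambda=\log\lambda$, whichever $V$ was chosen. Analyticity follows from perturbation theory for a simple dominant eigenvalue. Invariance along $\one$ follows from $r^{\one}=1$.

Let $\bp''=(\bp+\bp')/2$, and mark the corresponding objects by primes. By the Cauchy--Schwarz inequality,
\[
P_{\bp''}\sqrt{hh'}\le\sqrt{\lambda\lambda'}\sqrt{hh'}.
\]
Integrating against $\ell''$ gives $\lambda''\le\sqrt{\lambda\lambda'}$. In the case of equality,
\[
r^{\bp-\bp'}(h/h')(Y_1)=(\lambda/\lambda')\,(h/h')(y)
\]
a.s.\ for $\ell''$-a.e.\ $y$. Raise this to the power $i$ and apply Lemma \ref{lem:rigid} to get $\bp-\bp'\in\R\one$. This proves strict convexity.

For the symmetry, let $M$ be a $2\times2$ matrix with $\det M>0$. Replacing the initial direction $v\in S^1$ by the final direction $w=Mv/|Mv|$, we find
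\begin{equation}\label{eq:sl2}
\int_{S^1}|Mv|^a\ud v=\frac1{\det M}\int_{S^1}|M^{-1}w|^{-a-2}\ud w=(\det M)^{a+1}\int_{S^1}|Mw|^{-a-2}\ud w,
\end{equation}
where the last step holds because $(\det M)M^{-1}$ and $M$ have the same singular values.

Now multiply $O$ on the right by a rotation of the $(j,j+1)$ coordinate plane. This changes only $r_j$ and $r_{j+1}$. They become $|Mv|$ and $\det M/|Mv|$, where $M$ is the corresponding diagonal block of $R$ in \eqref{eq:qr} and $v$ is the first column of the rotation. Average over the rotation and apply \eqref{eq:sl2} with $a=p_j-p_{j+1}$. It follows that $\int_{SO(d)}r(A,O)^{\bp}\ud O$ is unchanged when $(p_j,p_{j+1})$ is replaced by $(p_{j+1}-1,p_j+1)$. That substitution exchanges coordinates $j$ and $j+1$ of $\bp+\rho$. By Lemma \ref{lem:gap}, $\Lambda(\bp)$ is the exponential growth rate of $\E_u\int r(D\varphi_n(x),O)^{\bp}\ud O$, so $\Lambda$ has the same invariance. Adjacent transpositions generate all permutations.
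\end{proof}

\section{Dynamics of the Curvature}\label{sec:dyn}

For a $k$-plane $T$, let $\mathcal O(T)$ be the set of $O\in SO(d)$ whose first $k$ columns span $T$. It carries a unique probability invariant under right multiplication by $S(O(k)\times O(d-k))$. Start the frame process with $x\in\Sigma$ and $O\in\mathcal O(T_x\Sigma)$. The first and last columns $\bv_n$ and $\bn_n$ of the frame at time $n$ are then tangent and normal to $\Sigma_n$, respectively. Put
\[
X_n:=\langle\II_n(\bv_n,\bv_n),\bn_n\rangle.
\]

\begin{lem}\label{lem:rec}
We have $X_n=a_nX_{n-1}+b_n$, where, with $r$ and $B$ evaluated at the $n$th step,
\begin{equation}\label{eq:ab}
a_n=r_d/r_1^2,\qquad b_n=r_1^{-2}\langle B(\bv_{n-1},\bv_{n-1}),\bn_n\rangle.
\end{equation}
\end{lem}

\begin{proof}
Take $n=1$, and let $c$ be a curve in $\Sigma$ with $c(0)=x$ and $c'(0)=\bv_0$. By \eqref{eq:qr}, $A\bv_0=r_1\bv_1$ and $A^{\mathsf T}\bn_1=r_d\bn_0$. At time zero, therefore,
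\[
r_1^2X_1=\langle(f_1\circ c)'',\bn_1\rangle=\langle Ac''+B(\bv_0,\bv_0),\bn_1\rangle=r_dX_0+\langle B(\bv_0,\bv_0),\bn_1\rangle.\qedhere
\]
\end{proof}

The recursion defines a Markov chain $(Y_n,X_n)$ from any initial law $\fm$ on $S\times\R$. Both $a_n$ and $|b_n|$ are bounded by a fixed power of $N(f_n)$.

In \eqref{eq:mun} the direction is uniform at the \emph{final} time, and we have to account for this. Define $\bp_0\in\R^d$ and $\boldsymbol\tau\in\R^d$ by
\[
(\bp_0)_i:=\begin{cases}\beta+2i-k-1,&i\le k,\\2i-k-d-1,&i>k,\end{cases}\qquad\qquad\boldsymbol\tau:=e_d-2e_1.
\]
Let $w_n:=r^{\bp_0}/\lambda(\bp_0)$, evaluated at the $n$th step, and $W_n:=w_1\cdots w_n$. Set
\[
Q_z:=\lambda(\bp_0)^{-1}P_{\bp_0+z\boldsymbol\tau},\qquad\text{so that}\qquad Q_zg(y)=\E_y\big[w_1a_1^zg(Y_1)\big].
\]
Reversing the order of the first $k$ coordinates, and of the last $d-k$, sends $\bp_0+s\boldsymbol\tau+\rho$ to $\beta\one_k+s(e_{k+1}-2e_k)+\rho$. By Proposition \ref{prop:Lambda}, the spectral radius of $Q_s$ is therefore $e^{\gamma(s)}$. Writing $h_s$ for the eigenfunction of $Q_s$, Lemma \ref{lem:gap} gives
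\begin{equation}\label{eq:Qs}
Q_s^nV\le C_se^{n\gamma(s)}V,\qquad e^{-n\gamma(s)}Q_s^n1\to h_s>0.
\end{equation}

Let $\xi$ be the absolute value of one coordinate of a uniform point of the unit sphere in $\R^{d-k}$. The function
\[
\chi(z):=\E[\xi^z]=\frac{\Gamma(\frac{z+1}2)\,\Gamma(\frac{d-k}2)}{\sqrt\pi\,\Gamma(\frac{z+d-k}2)}
\]
is analytic and has no zeros on $\Re z>-1$.

\begin{lem}\label{lem:rep}
Let $\fm_\Sigma$ be the law of $(Y_0,X_0)$ when $x$ is uniform on $\Sigma$ and $O$ is uniform on $\mathcal O(T_x\Sigma)$. For Borel $F\ge0$,
\begin{equation}\label{eq:rep}
\int\E[F(\kappa\xi)]\,\mu_n(\mathrm d\kappa)=\frac{\E_{\fm_\Sigma}[W_nF(|X_n|)]}{\E_{\fm_\Sigma}[W_n]}.
\end{equation}
\end{lem}

\begin{proof}
For a uniform frame in $\mathcal O(T_{\varphi_n(x)}\Sigma_n)$, the lines spanned by the first column $\bv$ and the last column $\bn$ are independent and uniform. Hence $|\langle\II_n(\bv,\bv),\bn\rangle|$ has the law of $\kappa_n(x,\bv)\,\xi$, with $\xi$ independent of $\bv$.

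We pull this frame back by the bijection $O\mapsto A\cdot O$, where $A=D\varphi_n(x)$. For a block diagonal antisymmetric matrix $Z$, \eqref{eq:qr} gives
\[
AOe^{tZ}=(A\cdot O)\,e^{tRZR^{-1}}R.
\]
So the differential sends $Z$ to the antisymmetric matrix $Z'$ having the same entries as $RZR^{-1}$ below the diagonal. For $j>i$, the entry $Z'_{ji}$ equals $(r_j/r_i)Z_{ji}$ plus a combination of entries $Z_{lm}$ with $l-m>j-i$. The Jacobian is thus the product of $r_j/r_i$ over all pairs $i<j$ in the same block. Multiplying it by $J_n^\beta=(r_1\cdots r_k)^\beta$ gives $r(A,O)^{\bp_0}=\lambda(\bp_0)^nW_n$. Integrate over $x$ and take expectations.
\end{proof}

By \eqref{eq:Qs}, the denominator in \eqref{eq:rep} converges to $\fm_\Sigma(h_0)\in(0,\infty)$. It remains to study $X_n$ under the weight $W_n$. With $a_{j,n}:=a_j\cdots a_n$ and $a_{n+1,n}:=1$,
\begin{equation}\label{eq:sum}
X_n=a_{1,n}X_0+\sum_{j=1}^na_{j+1,n}b_j.
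\end{equation}
Conditioning at times $j$ and $j-1$, and using \eqref{eq:Qs} and (A1), we obtain for $s>0$
\begin{equation}\label{eq:term}
\begin{split}
\E_y\big[W_n|a_{j+1,n}b_j|^sV(Y_n)\big]&\le Ce^{(n-j)\gamma(s)}V(y),\\
\E_y\big[W_na_{1,n}^sV(Y_n)\big]&\le Ce^{n\gamma(s)}V(y).
\end{split}
\end{equation}
The next lemma gives a matching lower bound.

\begin{lem}\label{lem:lower}
For every $s>0$ and every initial law $\fm$ with $\fm(V)<\infty$,
\[
\liminf_{n\to\infty}e^{-n\gamma(s)}\,\E_{\fm}\big[W_n|X_n|^s\big]>0.
\]
\end{lem}

\begin{proof}
We first show that $X_2$ is not a.s.\ a Borel function of $Y_2$. Suppose that $X_2=g(Y_2)$ a.s. This then holds for some deterministic initial point $(y_0,X_0)$. Let $\mathcal L_y$ be the law of $(g(Y_1)-b_1)/a_1$ under $\Pb_y$. By Lemma \ref{lem:cont}, it is weakly continuous in $y$. By the Markov property, $\mathcal L_{Y_1}=\delta_{X_1}$ a.s. The closed set $\{(y,X):\mathcal L_y=\delta_X\}$ therefore contains the support of $(Y_1,X_1)$, and it has at most one point above each $y$.

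Write $y_0=(u,x,O)$. For each $t\in\R$, the triple $(x,I,B)$ with $B=t\langle\bv_0,\cdot\rangle\langle\bv_0,\cdot\rangle\bn_0$ lies in $\J$. By (A3) and \eqref{eq:ab}, the support of $(Y_1,X_1)$ contains $(y_0,X_0+t)$ for every $t$. This is a contradiction.

Under the probability $\widetilde\Pb$ proportional to $W_2\ud\Pb_{\fm}$, let $X_2'$ be a conditionally independent copy of $X_2$ given $Y_2$. We have shown that $\widetilde\Pb[X_2\ne X_2']>0$. Continue both copies with the same future steps, so that $X_n-X_n'=a_{3,n}(X_2-X_2')$. Since $|X_n-X_n'|^s\le2^s(|X_n|^s+|X_n'|^s)$, we get
\[
2^{s+1}\,\E_{\fm}\big[W_n|X_n|^s\big]\ge\E_{\fm}[W_2]\ \widetilde\E\big[|X_2-X_2'|^s\,Q_s^{n-2}1(Y_2)\big].
\]
Fatou's lemma and \eqref{eq:Qs} complete the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}

\subsection{Moments}
Sum the bounds \eqref{eq:term} over the terms of \eqref{eq:sum}, using Minkowski's inequality if $s\ge1$ and subadditivity if $s<1$. Since $X_0$ is bounded under $\fm_\Sigma$,
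\begin{equation}\label{eq:upper}
\E_{\fm_\Sigma}\big[W_n|X_n|^s\big]\le C\max\{1,e^{n\gamma(s)}\},\qquad s>0,\ s\ne q.
\end{equation}
Part ii) follows from \eqref{eq:upper}, Lemma \ref{lem:lower}, and \eqref{eq:rep} with $F(x)=x^s$. From now on we assume $q>0$, so that $\gamma<0$ on $(0,q)$.

\subsection{The reversed history and convergence}
Let $\ell$ be the eigenmeasure of $Q_0$. Since $\ell Q_0=\ell$, each $W_m\ud\Pb_\ell$ is a probability. These probabilities are consistent when time $m$ is relabelled as time $0$. They define a law $\Q$ for a sequence $(Y_j,a_j,b_j)_{j\le0}$, which describes the past of the sampled point. Under $\Q$ consider the perpetuity
\begin{equation}\label{eq:perp}
X_\infty:=\sum_{j\le0}a_{j+1}\cdots a_0\,b_j,
\end{equation}
and let $X^{(m)}$ be the sum of its terms with $j>-m$. By \eqref{eq:term} and $\ell(V)<\infty$, the series converges absolutely a.s. The law $\pi$ of $(Y_0,X_\infty)$ has first marginal $\ell$ and satisfies
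\begin{equation}\label{eq:pimom}
\int(1+|X|^s)\,V(y)\,\pi(\mathrm dy,\mathrm dX)<\infty,\qquad0<s<q.
\end{equation}

The law $\pi_m$ of $(Y_0,X^{(m)})$ obeys $\pi_{m+1}(F)=\E_{\pi_m}[w_1F(Y_1,X_1)]$. Let $m\to\infty$, for $F$ bounded and continuous in its second argument. By dominated convergence,
\begin{equation}\label{eq:inv}
\pi(F)=\E_\pi\big[w_1F(Y_1,X_1)\big].
\end{equation}
This is an identity between measures, so it extends to all nonnegative or $\pi$-integrable $F$.

Now let $F$ be bounded and Lipschitz on $\R$, and fix $0<s<\min(1,q)$. Let $X_n^{(m)}$ be the sum of the terms with $j>n-m$ in \eqref{eq:sum}. By \eqref{eq:term}, uniformly in $n\ge m$,
\[
\E_{\fm_\Sigma}\big[W_n|F(X_n)-F(X_n^{(m)})|\big]\le Ce^{m\gamma(s)}.
\]
Put $G_m(y):=\E_y[W_mF(X_m^{(m)})]$, which belongs to $\B$. By Lemma \ref{lem:gap}, as $n\to\infty$,
\[
\E_{\fm_\Sigma}\big[W_nF(X_n^{(m)})\big]=\fm_\Sigma(Q_0^{n-m}G_m)\longrightarrow\fm_\Sigma(h_0)\,\ell(G_m)=\fm_\Sigma(h_0)\,\E^{\Q}\big[F(X^{(m)})\big].
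\]
Letting $m\to\infty$ and using \eqref{eq:rep}, we find that the law of $\kappa\xi$, with $\kappa\sim\mu_n$, converges to that of $|X_\infty|$.

By \eqref{eq:upper}, the moments of $\mu_n$ of each order $s<q$ are bounded. Hence $(\mu_n)$ is tight, these moments converge along any weakly convergent subsequence, and every limit point $\mu$ satisfies
\begin{equation}\label{eq:mellin}
\int\kappa^z\,\mu(\mathrm d\kappa)=\frac{M(z)}{\chi(z)},\qquad M(z):=\E^{\Q}\big[|X_\infty|^z\big],\qquad0<\Re z<q.
\end{equation}
This determines $\mu$, and the right side involves neither $u$ nor $\Sigma$. Only \eqref{eq:tail} remains to be proved.

\subsection{The tail}
Let $\delta:=\min(1,q)/2$ and $s:=\Re z\in(\delta,q+\delta)$. For real $t$ and $b$, locally uniformly in $z$,
\begin{equation}\label{eq:elem}
\big||t+b|^z-|t|^z\big|\le C\big(|b|^s+|t|^{s-\delta}|b|^\delta\big).
\end{equation}
This is immediate if $|b|\ge|t|/2$, and follows from the mean value theorem otherwise. By \eqref{eq:elem}, (A1) and \eqref{eq:pimom}, the formula
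\[
\psi_z(g):=\E_\pi\big[w_1\big(|a_1X_0+b_1|^z-|a_1X_0|^z\big)g(Y_1)\big]
\]
defines an analytic family of bounded functionals on $\B$ in the whole strip $\delta<\Re z<q+\delta$.

For $\delta<\Re z<q$, set $\pi_z(g):=\int|X|^zg(y)\ud\pi$. Then \eqref{eq:inv} says that $\pi_z(g-Q_zg)=\psi_z(g)$. The spectral radius of $Q_z$ is less than one there, so
\begin{equation}\label{eq:res}
M(z)=\psi_z\big((I-Q_z)^{-1}1\big).
\end{equation}
By Lemma \ref{lem:gap}, $I-Q_z$ is invertible at every point of the line $\Re z=q$ other than $q$. Near $q$, the simple dominant eigenvalue of $Q_z$ is $e^{\gamma(z)}$, and $\gamma'(q)>0$ by strict convexity. So the right side of \eqref{eq:res} has at most a simple pole at $q$. Since $\chi$ has no zeros, \eqref{eq:mellin} yields a constant $C_*\ge0$ such that
\begin{equation}\label{eq:pole}
\int_{[1,\infty)}\kappa^z\,\mu(\mathrm d\kappa)-\frac{C_*}{q-z}
\end{equation}
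extends analytically across the line $\Re z=q$.

Suppose that $C_*=0$. Landau's theorem states that the Laplace transform of a positive measure is singular at its abscissa of convergence. So $\mu$ has a finite moment of some order $s>q$, and then so does $|X_\infty|$, which has the law of $\kappa\xi$. Iterating \eqref{eq:inv}, we see that $\E_\pi[W_n|X_n|^s]$ is finite and independent of $n$. As $\gamma(s)>0$, this contradicts Lemma \ref{lem:lower}. Hence $C_*>0$.

Finally, put $H(t):=\int_{[1,e^t]}\kappa^{q+1}\mu(\mathrm d\kappa)$. This function is nondecreasing, and $\int e^{-zt}\ud H(t)$ converges for $\Re z>1$. By \eqref{eq:pole}, this transform minus $C_*/(z-1)$ extends continuously to $\Re z\ge1$. The Wiener--Ikehara theorem \cite[Ch.~III]{Kor} gives $H(t)\sim C_*e^t$. Integrating by parts,
\[
\mu\big((R,\infty)\big)=\int_{(\log R,\infty)}e^{-(q+1)t}\ud H(t)\sim\frac{C_*}q\,R^{-q}.
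\]
This proves \eqref{eq:tail}.\qed

\section{Proof of Theorem \ref{thm:univ}}\label{sec:pfuniv}

Put $L(\bx):=\Lambda(\bx-\rho)$, and let $T_j(\bx)$ be the sum of the $j$ largest coordinates of $\bx$. Suppose that $\bx$ and $\bx'$ have equal coordinate sums, and that $T_j(\bx)\le T_j(\bx')$ for all $j<d$. By Rado's theorem \cite{MOA}, $\bx$ is then a convex combination of permutations of $\bx'$. Proposition \ref{prop:Lambda} gives $L(\bx)\le L(\bx')$, with equality only if $T_j(\bx)=T_j(\bx')$ for all $j$. We apply this to
\[
\bx(s):=\rho+\beta\one_k+s(e_{k+1}-2e_k)+\frac sd\,\one.
\]
The coordinate sum of $\bx(s)$ does not depend on $s$, the coordinates of $\bx(0)$ are decreasing, and $\gamma(s)=L(\bx(s))-L(\bx(0))$.

For i), we have $\bx(s)=(\beta-2s,\,s-1,\,-2,\dots,1-d)+(s/d)\one$. For $s>0$, coordinates $2,\dots,d$ are decreasing. So $T_j(\bx(s))$ is the sum either of coordinates $1,\dots,j$ or of coordinates $2,\dots,j+1$. For $j<d$, the first sum is strictly smaller than $T_j(\bx(0))$. The second equals
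\[
T_j(\bx(0))+\Big(1+\frac jd\Big)(s-q_j),\qquad q_j:=\frac{d(\beta+j)}{d+j}.
\]
Thus $T_j(\bx(s))-T_j(\bx(0))$ has the sign of $s-q_j$. The numbers $q_j$ are monotone in $j$, and $q_1$ and $q_{d-1}$ are the two numbers in the statement. If these coincide, then $\bx(q_1)$ is a permutation of $\bx(0)$, and $\gamma(q_1)=0$. Otherwise $\gamma(\min_jq_j)<0<\gamma(\max_jq_j)$. This proves i).

For ii), let $s=d(1+\beta)/(2d-1)$. Coordinate $d-1$ of $\bx(s)$ then equals $1-d$, the smallest coordinate of $\bx(0)$. Hence $T_{d-1}(\bx(s))\ge T_{d-1}(\bx(0))$. Each of the first $d-2$ coordinates has increased by $s/d$, so $T_j(\bx(s))>T_j(\bx(0))$ for $1\le j\le d-2$. As $d\ge3$, it follows that $\gamma(s)>0$, and so $q<s$.\qed

\section{Proofs from Section \ref{sec:ex}}\label{sec:pfex}

Write $\|\cdot\|_s$ for the homogeneous $H^s$ norm. We begin with a version of the super-Lyapunov estimate of \cite{BBP2}.

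\begin{lem}\label{lem:lyap}
In model a), put $V_0(u):=(1+\|u\|_\sigma^2)^b\exp(\eta\|u\|_1^2)$. There is $\eta>0$ such that, for all $b\ge1$ and $C_0\ge0$,
\begin{equation}\label{eq:lyap}
\sup_{t\le1}\E_u\Big[\exp\Big(C_0\int_0^t\|\nabla u_{t'}\|_\infty\ud t'\Big)V_0(u_t)^{\exp(\nu t/2)}\Big]\le CV_0(u).
\end{equation}
In model b) the same holds with $V_0(u):=\exp(\eta\|u\|_0^2)$.
\end{lem}

\begin{proof}
In model a), put $H:=1+\|u\|_\sigma^2$, $D:=\|u\|_{\sigma+1}^2/H$ and $\Phi:=\log V_0$. Interpolation gives $H\le C(1+\|u\|_1^2)(1+D)^{\sigma-1}$. The Brezis--Gallouet inequality gives $\|\nabla u\|_\infty\le C\|u\|_2\sqrt{\log(1+H)}+C$. Hence, for every $\eps>0$,
\begin{equation}\label{eq:absorb}
\log H+\|\nabla u\|_\infty\le\eps\big(\|u\|_2^2+D\big)+C_\eps.
\end{equation}
The nonlinearity is orthogonal to $u$ in $H^1$. By the Kato--Ponce commutator estimate, its $H^\sigma$ inner product with $u$ is at most $C\|\nabla u\|_\infty\|u\|_\sigma^2$ in absolute value. The noise is Hilbert--Schmidt in $H^\sigma$. By It\^o's formula, the drift of $\Phi(u_t)$ is thus at most
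\[
-2\nu bD-2\nu\eta\|u\|_2^2+Cb\|\nabla u\|_\infty+C(b+\eta),
\]
and its quadratic variation has rate at most $C(b^2+\eta^2\|u\|_1^2)$. Fix $\eta$ small, and use \eqref{eq:absorb} and $\|u\|_1\le\|u\|_2$. For a large constant $C'$, the process
\[
\exp\Big(e^{\nu t/2}\Phi(u_t)+C_0\int_0^t\|\nabla u_{t'}\|_\infty\ud t'-C't\Big)
\]
is then a positive local supermartingale on $[0,1]$, which gives \eqref{eq:lyap}. In model b) the nonlinearity is orthogonal to $u$ in $L^2$ and all norms are equivalent, so the same computation applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
In model a), choose $\sigma_0$ with $\max(4,\alpha_0-2)<\sigma_0<\sigma$. Let $U$ be the set of mean-zero divergence-free fields in $H^\sigma$, equipped with the metric of $H^{\sigma_0}$. Then $V_0$ has compact sublevel sets, and $H^{\sigma_0}\subset C^3$. Global well-posedness in both spaces is recalled in \cite{BBP1}. In model b), let $U=\mathcal E_K$.

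\emph{Condition (A1) in models a) and b).} Gr\"onwall's inequality gives
\[
N(f_1)\le C\exp\Big(3\int_0^1\|\nabla u_t\|_\infty\ud t\Big)\Big(1+\int_0^1\|\nabla^2u_t\|_\infty\ud t\Big).
\]
Let $\theta:=e^{\nu/4}$, with conjugate exponent $\theta'$. In model a) take $b\ge p\theta'$. By \eqref{eq:lyap} and the Cauchy--Schwarz inequality, $\E_u[N(f_1)^{p\theta'}]\le CV_0(u)$. Also $\E_u[V_0(u_1)^{\theta^2}]\le CV_0(u)$. H\"older's inequality yields $\E_u[N(f_1)^pV_0(u_1)^\theta]\le CV_0(u)$, which is (A1) for $V=V_0^\theta$.

\emph{Condition (A3) in models a) and b).} The mild equation is locally Lipschitz in $C([0,1];H^{\sigma_0})$, or in $C([0,1];\mathcal E_K)$ for model b). So its solution depends continuously on $u_0$ and on the stochastic convolution. Every continuous path starting at $u_0$ is the solution for a suitable value of that convolution. As all modes are forced, the convolution has full support among continuous paths starting at zero. Hence $(u_t)_{t\le1}$ has full support among continuous paths starting at $u_0$.

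The jet $j_xf_1$ depends continuously on $x$ and on the velocity in $L^1([0,1];C^3)$. Any piecewise constant control in $\mathcal E_K$ is a limit in that space of continuous paths with prescribed endpoints. Lemma \ref{lem:control} now gives (A3). The same continuity statements give the first half of (A2).

\emph{The strong Feller property in model a).} By \cite[Proposition 2.12]{BBP1}, for every $\sigma_0\in(\alpha_0-2,\alpha_0-1)$ the process formed by the velocity, the particle and a tangent line is strong Feller on $H^{\sigma_0}\times\T^2\times\mathbb{RP}^1$. The frame process is a two-sheeted cover of it. Let $y_j\to y$ in $S$. The images of $P(y_j,\cdot)$ in the quotient converge setwise, so they are uniformly absolutely continuous with respect to a finite measure, by the Vitali--Hahn--Saks theorem. The measures $P(y_j,\cdot)$ are then uniformly absolutely continuous with respect to its symmetric lift. They also converge weakly, so Lusin's theorem shows that they converge setwise.

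\emph{The strong Feller property in model b).} The noise spans the $u$ directions. Modulo these directions, the bracket of the constant field $\mathsf e\in\mathcal E_K$ with the drift is the lift of $\mathsf e$ to $\T^d\times SO(d)$. By richness, these lifts span each tangent space. Thus the parabolic H\"ormander condition holds. The process does not explode, so it is strong Feller.

\emph{Model c).} Here $U$ is a point and $V=1$. Condition (A1) and the weak continuity in (A2) are standard properties of smooth stochastic flows on a compact manifold \cite{Kun}. By richness, the jet process and the frame process are elliptic diffusions. This gives the strong Feller property, and (A3) follows from the Stroock--Varadhan support theorem and Lemma \ref{lem:control}.
\end{proof}

\appendix
\section{Some Technical Results}

\begin{lem}\label{lem:cont}
Assume (A2). For every Borel $g:S\to\mathbb C$, the law of $(y,Y_1,A,B,g(Y_1))$ under $\Pb_y$ is weakly continuous in $y$.
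\end{lem}

\begin{proof}
For continuous $g$, this follows from the first half of (A2). In general, let $y_j\to y$. The measures $P(y_j,\cdot)$ converge setwise to $P(y,\cdot)$. By the Vitali--Hahn--Saks theorem, they are uniformly absolutely continuous with respect to $P(y,\cdot)+\sum_j2^{-j}P(y_j,\cdot)$. Given $\delta>0$, the theorems of Lusin and Tietze provide a continuous $\tilde g$ such that $\{g\ne\tilde g\}$ has measure less than $\delta$ under $P(y,\cdot)$ and under every $P(y_j,\cdot)$. Apply the continuous case to $\tilde g$, and let $\delta\to0$.
\end{proof}

\begin{lem}\label{lem:control}
There is $K_0(d)$ such that $\mathcal E_K$ is rich for all $K\ge K_0(d)$. If $\mathcal E$ is rich and $x\in\T^d$, then every element of $\J$ is the $2$-jet at $x$ of the time-one map of a piecewise constant velocity with values in $\mathcal E$.
\end{lem}

\begin{proof}
Near a point, a smooth divergence-free field is the divergence of an antisymmetric tensor. Cutting off that tensor gives a mean-zero divergence-free field on $\T^d$ with the same jet. Such fields are $C^2$ limits of elements of $\bigcup_K\mathcal E_K$. The space of jets at a point is finite-dimensional, so it is filled by some $\mathcal E_{K_0}$. By translation invariance, the same $K_0$ works at every point.

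A field $\mathsf e\in\mathcal E$ induces on $\J$ the complete vector field
\[
(x',A,B)\longmapsto\big(\mathsf e,\ \nabla\mathsf e\,A,\ \nabla\mathsf e\,B+\nabla^2\mathsf e(A\cdot,A\cdot)\big),
\]
with $\mathsf e$ and its derivatives evaluated at $x'$. This expression is injective in the $2$-jet of $\mathsf e$, and the space of divergence-free $2$-jets at $x'$ has dimension $\dim\J$. So the induced fields span every tangent space of $\J$, and the orbits of the group generated by their flows are open. Since $\J$ is connected, it is the orbit of $(x,I,0)$. Rescaling time finishes the proof.
\end{proof}

\end{document}
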